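# Level-set gradient inequalities for bandwidth selection in kernel empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the gradient inequality of Chichignoud and Loustau to a bound on every level set of the error of a spatially varying, anisotropic bandwidth selector. In local $M$-estimation, the new bound involves the actual errors of the candidate estimators. It holds for nondifferentiable losses and for parameters in any Hilbert space, and the rule uses no information on the curvature of the risk. As a consequence, a single estimator attains the exact minimax rate for all $\mathbb L_q$-losses, $1\le q\le\infty$, over the whole scale of bounded anisotropic and inhomogeneous Nikol'skii classes, up to any prescribed smoothness. This covers quantile and robust regression with heteroscedastic noise having no moments. Matching lower bounds identify the logarithmic factors in every regime, including the critical one.

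## 1. Introduction

Let $R$ be an unknown risk with gradient $G$ and minimizer $\theta^\star$. In kernel empirical risk minimization (kernel ERM), the empirical version of $R$ depends on a bandwidth $h\in\mathcal H\subset(0,1]^d$, and one must choose among its minimizers $\widehat\theta_h$. These estimators are nonlinear, so the method of Goldenshluger and Lepski [10] does not apply to them directly. Chichignoud and Loustau [7] applied it to the empirical gradients. Their main theorem states that, with probability at least $1-n^{-l}$,

$$|G(\widehat\theta_{\widehat h})|\le3\inf_{h\in\mathcal H}\{B(h)+\mathcal M_l^\infty(h)\},\tag{1.1}$$

where $B$ and $\mathcal M_l^\infty$ bound the bias and the fluctuations of the empirical gradient uniformly in $\theta$. Their rule does not use the Hessian of $R$.

This result has three limitations.

- The loss must be smooth and the parameter finite dimensional. The high-dimensional case is left open in [7].
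- In local $M$-estimation, uniformity in $\theta$ makes $B(h)$ depend on the regularity of the design and of the noise law, in addition to that of the target.
- For an integrated loss, it selects one bandwidth for one norm.

The regression rates in [7] require identically distributed noise, smoothness at most one, and a Nikol'skii index equal to the index of the loss.

More is known for linear estimators. Kerkyacharian, Lepski and Picard [13], Goldenshluger and Lepski [11] and Lepski and Willer [18] treated inhomogeneous anisotropic classes by pointwise selection, at a logarithmic cost in the dense zone. Lepski [15] removed this cost in the Gaussian white noise model, with a rule that depends on the loss; see also the abstract scheme in [16]. He left regression open [15, Problem V]. For noise without moments he asked for an optimally adaptive estimator over anisotropic Hölder classes [15, Problem VI], and regarded Nikol'skii classes as beyond the available tools. Existing robust results concern dimension one [5], pointwise estimation with isotropic or locally constant fits [6], or the $\mathbb L_1$- and $\mathbb L_2$-losses on a given model [2, 19].

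Our main contribution is a selection rule that mimics the best bandwidth separately at each size of the error. Theorem 1 extends (1.1) in this way for general kernel ERM. Theorem 2, the main result, removes all three limitations in local M-estimation. It leads to exact adaptive rates, and so answers Lepski's questions for bounded classes in the regression models of Section 3.

The rest of this section presents the level-set approach and the framework. Section 2 contains the rule and the gradient inequalities. Section 3 applies them to regression, and Section 4 discusses the assumptions. The remaining proofs are in the Appendix. All minimizers are chosen measurably.

### 1.1. The level-set approach

Let $(\mathcal X,\nu)$ be a probability space and $n\ge2$. The set of *levels* is $\mathcal T=\{2^k/n:k=0,1,\dots\}$. We measure a real function $u$ at level $t$ by

$$J_t(u)=\int(u-t)_+\,d\nu .$$

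This quantity is nondecreasing in $u$ and nonincreasing in $t$. An *averaging operator* $A$ is a convex combination of conditional expectations. We have

$$
\begin{gathered}
J_{t+t'}(u+u')\le J_t(u)+J_{t'}(u'),\qquad J_{ct}(cu)=cJ_t(u)\quad(c>0),\\
J_t(Au)\le J_t(u),\qquad t\,\nu\{u>t+t'\}\le J_{t'}(u).
\end{gathered}\tag{1.2}
$$

For $1\le r<\infty$ and $1<q<\infty$, integration of the corresponding pointwise inequalities gives

$$J_t(u)\le t^{1-r}\|u\|_r^r,\qquad\sum_{t\in\mathcal T}t^{q-1}J_t(u)\le C_q\|u\|_q^q.\tag{1.3}$$

Suppose that $F_h(x)$, for $h$ in a finite set $\mathcal H$, estimates a point $F(x)$ of a metric space. Suppose also that we have a criterion $\mathrm{BV}_t(h)\in[0,\infty)$ that is nonincreasing in $t$. Let $h_t$ minimize it, and put $\beta_t=\mathrm{BV}_t(h_t)$. We patch the bandwidths $h_t$ together as follows. For levels $t<t'$, set

$$
\begin{aligned}
\omega_{t,t'}&=\min\{\omega\ge0:\ \nu\{\operatorname{dist}(F_{h_t},F_{h_{t'}})>\omega\}\le6\beta_t/t'\},\\
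\widehat t(x)&=\min\{t\in\mathcal T:\ \operatorname{dist}(F_{h_t}(x),F_{h_{t'}}(x))\le\omega_{t,t'}\ \text{ for all }t'>t\},\\
\widehat h(x)&=h_{\widehat t(x)}.
\end{aligned}\tag{1.4}
$$

This is Lepski's rule [14], with the thresholds replaced by quantiles of the observed distances.

**Lemma 1.** *The level $\widehat t$ is finite almost everywhere. Let $t\in\mathcal T$, $\omega>0$ and $U\ge\beta_t$ satisfy*

$$t\,\nu\{\operatorname{dist}(F_h,F)>\omega\}\le\mathrm{BV}_t(h)+U\qquad\text{for all }h\in\mathcal H.$$

*Then $t\,\nu\{\operatorname{dist}(F_{\widehat h},F)>3\omega\}\le8U$.*

The rule uses neither $\omega$ nor $U$. Below, $\omega$ will contain the unknown curvature of the risk.

### 1.2. Kernel empirical risk minimization

**General setting.** To each $x\in\mathcal X$ we attach a problem as in [7]. It has a gradient $G(\theta,x)$, empirical gradients $\widehat G_h(\theta,x)$ built from kernels $K_h$, and estimators satisfying $\widehat G_h(\widehat\theta_h(x),x)=0$. It also has auxiliary gradients $\widehat G_{h,\eta}=\widehat G_{\eta,h}$ built from $K_h*K_\eta$. We write $\|F\|(x)=\sup_\theta|F(\theta,x)|$, and assume that the quantities of this form used below are $\nu$-integrable. The setting of (1.1) is the case where $\mathcal X$ is a single point.

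**Local $M$-estimation.** Here $\mathcal X=[0,1)^d$ and $\nu$ is Lebesgue measure. We observe i.i.d. pairs $(W_i,Y_i)_{i\le n}$, where $W$ has a density $p\le\bar p$ and $\bar p$ is known. The parameter ranges over a subset $\Theta$ of a separable Hilbert space. Let $\psi(y,\theta)$ be a gradient or subgradient of the loss, with $|\psi|\le1$, and put

$$G(\theta,x)=p(x)\,\mathbb E[\psi(Y,\theta)\mid W=x].$$

The target $f:\mathcal X\to\Theta$ is related to $G$ by the following assumption.

**(H)** There are unknown constants $0<\lambda\le\Lambda$ such that, for all $x$ and all $\theta\in\Theta$,

$$\langle G(\theta,x),\theta-f(x)\rangle\ge\lambda|\theta-f(x)|^2,\qquad|G(\theta,x)|\le\Lambda|\theta-f(x)|.$$

No regularity in $x$ is assumed.

Put $V_h=h_1\cdots h_d$, and let $\mathcal H$ consist of the $h\in\{1,\frac12,\frac14,\dots\}^d$ with $V_h\ge1/n$. Each dyadic $h$ partitions $\mathcal X$ into cells with sides $h_j$. We write $R_h(x)$ for the cell containing $x$ and $A_h$ for averaging over cells. For a fixed integer $D\ge1$, let $S_h$ be the space of functions that are, on each cell, polynomials of degree less than $D$ in each variable.

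The candidates are arbitrary $\Theta$-valued functions $f_h\in S_h$, computed from an independent sample. In Section 2 we condition on that sample.

## 2. Selection rule and gradient inequalities

The rule is built from observable comparisons $T_{h,\eta}:\mathcal X\to\mathbb R$, with stochastic errors $\xi_{h,\eta}\ge0$. Both are specified in the next two subsections.

**Definition 1 (Majorant).** A majorant is a function $M_t(h)\in[0,\infty)$, nonincreasing in $t$, such that with probability at least $1-n^{-l}$,

$$J_t(\xi_{h,\eta})\le M_t(h)+M_t(\eta)\qquad\text{for all }h,\eta\in\mathcal H,\ t\in\mathcal T.$$

We use (1.4) with the criterion

$$\mathrm{BV}_t(h)=\sup_{t'\in\mathcal T,\ t'\ge t}\Big\{\max_{\eta\in\mathcal H}\big[J_{2t'}(T_{h,\eta})-M_{t'}(\eta)\big]_++M_{t'}(h)\Big\}.$$

It is nonincreasing in $t$, and it satisfies

$$J_{2t}(T_{h,\eta})\le\mathrm{BV}_t(h)-M_t(h)+M_t(\eta).\tag{2.1}$$

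### 2.1. The general setting

Take $F_h(x)=\widehat G_h(\cdot,x)$, with the distance given by $\|\cdot\|$, and

$$T_{h,\eta}=\|\widehat G_{h,\eta}-\widehat G_\eta\|,\qquad\xi_{h,\eta}=\|\widehat G_{h,\eta}-\mathbb E\widehat G_{h,\eta}\|+\|\widehat G_\eta-\mathbb E\widehat G_\eta\|.$$

The bias at level $t$ is

$$B_t(h)=\max\Big\{J_t(\|\mathbb E\widehat G_h-G\|),\ \max_\eta J_t(\|\mathbb E\widehat G_{h,\eta}-\mathbb E\widehat G_\eta\|)\Big\}.$$

**Theorem 1 (Level-set gradient inequality).** *For any majorant, with probability at least $1-n^{-l}$, for all $t\in\mathcal T$,*

$$\nu\big\{x:\ |G(\widehat\theta_{\widehat h(x)}(x),x)|>21t\big\}\le\frac{16}t\min_{h\in\mathcal H}\{B_t(h)+2M_t(h)\}.$$

When $\mathcal X$ is a point, $B_t(h)=(B(h)-t)_+$, and $(\mathcal M_l^\infty(h)-t)_+$ is a majorant. The first level at which the right-hand side vanishes gives back (1.1), up to the numerical constant and a term $21/n$. In general, the minimizing bandwidth changes with $t$.

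*Proof.* We work on the event of Definition 1. By (1.2),

$$J_{2t}(T_{h,\eta})\le B_t(h)+M_t(h)+M_t(\eta).\tag{2.2}$$

Since $B_t$ and $M_t$ are nonincreasing, it follows that $\mathrm{BV}_t(h)\le B_t(h)+2M_t(h)$. The symmetry of $\widehat G_{h,\eta}$ gives, as in [7],

$$\|\widehat G_h-G\|\le T_{\eta,h}+T_{h,\eta}+\|\mathbb E\widehat G_\eta-G\|+\xi_{\eta,\eta}.$$

Apply (2.2) to the first term and (2.1) to the second. The terms $M_t(h)$ cancel, and

$$t\,\nu\{\|\widehat G_h-G\|>7t\}\le J_{6t}(\|\widehat G_h-G\|)\le\mathrm{BV}_t(h)+2B_t(\eta)+4M_t(\eta).$$

Use Lemma 1 with $\omega=7t$ and $U=2\min_\eta\{B_t(\eta)+2M_t(\eta)\}$. The conclusion follows from $|G(\widehat\theta_h(x),x)|\le\|\widehat G_h-G\|(x)$. ∎

### 2.2. Local $M$-estimation

We now evaluate the gradient only at a candidate, and only in the direction separating it from a competitor. Let $v_{h,\eta}=(f_h-f_\eta)/|f_h-f_\eta|$, with $0/0=0$. Write $h\vee\eta$ for the coordinatewise maximum, and set

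$$
\begin{aligned}
K_{h,\eta}(x,w)&=\frac13\left(\frac{\mathbf 1_{R_h(x)}(w)}{V_h}+\frac{\mathbf 1_{R_\eta(x)}(w)}{V_\eta}+\frac{\mathbf 1_{R_{h\vee\eta}(x)}(w)}{V_{h\vee\eta}}\right),\\
T_{h,\eta}(x)&=\frac1n\sum_{i=1}^nK_{h,\eta}(x,W_i)\,\big\langle v_{h,\eta}(W_i),\psi(Y_i,f_h(W_i))\big\rangle .
\end{aligned}
$$

Put $\xi_{h,\eta}=|T_{h,\eta}-\mathbb ET_{h,\eta}|$ and $A_{h,\eta}=(A_h+A_\eta+A_{h\vee\eta})/3$.

Testing against the sign of a difference goes back to the Scheffé tests in Devroye and Lugosi [9]. Baraud and Maillard [2, Lemma 1] use a global version for the scalar squared loss, with an inequality analogous to (i) below. The use of $h\vee\eta$ comes from [13].

**Lemma 2.** *(i) Assume (H). For $\theta,\theta'\in\Theta$ and $v=(\theta-\theta')/|\theta-\theta'|$,*

$$\lambda|\theta-f(x)|-2\Lambda|\theta'-f(x)|\le\langle v,G(\theta,x)\rangle\le\Lambda|\theta-f(x)|.$$

*(ii) Every $u\in S_h+S_\eta$ satisfies $|u|\le3D^{2d}A_{h,\eta}|u|$ pointwise.*

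Part (ii) replaces the commutation property of linear estimators. Since $T_{h,\eta}$ is scalar, its majorant does not involve the dimension of $\Theta$.

**Lemma 3.** *Put $L_n=\log(3|\mathcal H|^2n^{l+1})$. A majorant is given by*

$$M_t(h)=\sup_{V_h\le\mu\le1}\mu\big(\sqrt{2\bar pw}+w-t\big)_+,\qquad w=\frac{\log(2e/\mu)}{nV_h}+\frac{L_n}{n\mu}.$$

*If $V_h\le n^{-\varepsilon}$ for some $\varepsilon>0$, then*

$$M_t(h)\le C(nV_h)^{-1/2}\exp\{-cnV_h(t^2\wedge t)\},$$

*and $M_t(h)=0$ whenever $nV_h(t^2\wedge t)\ge C\log n$. The constants depend only on $\varepsilon,d,l,\bar p$.*

Apply (1.4) with this majorant and $F_h=f_h$, and define $\widehat f(x)=f_{\widehat h(x)}(x)$.

**Theorem 2 (Oracle inequality at every level).** *Assume (H). With probability at least $1-n^{-l}$, for all $t\in\mathcal T$,*

$$\nu\big\{\lambda|\widehat f-f|>72D^{2d}\,t\big\}\le\frac{16}t\min_{h\in\mathcal H}\big\{2J_t(\Lambda|f_h-f|)+M_t(h)\big\}.$$

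There is no supremum over $\theta$, no smoothness or convexity of the loss is used, and the rule depends on neither $\lambda$ nor $\Lambda$.

For a first consequence, multiply by $t^q$, sum over levels with a fixed $h$, and use (1.3) and Lemma 3. On the same event, for every $1<q<\infty$ and $\varepsilon>0$,

$$\lambda\|\widehat f-f\|_q\le C\min_{h\in\mathcal H:\,V_h\le n^{-\varepsilon}}\big\{\Lambda\|f_h-f\|_q+(nV_h)^{-1/2}\big\},$$

with $C=C(q,\varepsilon,d,D,l,\bar p)$. This bound has no logarithm and is free of the dimension of the parameter. Section 3 uses the further freedom to vary $h$ with $t$.

*Proof.* Write $e_h=|f_h-f|$ and $A=A_{h,\eta}$, and work on the event of Definition 1. Lemma 2(i) gives

$$\lambda Ae_h-2\Lambda Ae_\eta\le\mathbb ET_{h,\eta}\le\Lambda Ae_h.\tag{2.3}$$

By the upper bound and (1.2), $J_{2t}(T_{h,\eta})\le J_t(\Lambda e_h)+M_t(h)+M_t(\eta)$. Hence

$$\mathrm{BV}_t(h)\le J_t(\Lambda e_h)+2M_t(h).\tag{2.4}$$

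Put $\kappa=3D^{2d}$. Lemma 2(ii), applied to $f_h-f_\eta$, yields $e_h\le e_\eta+\kappa A(e_h+e_\eta)$. Together with the lower bound in (2.3), this gives

$$\lambda e_h/\kappa\le T_{h,\eta}+\xi_{h,\eta}+3A(\Lambda e_\eta)+\Lambda e_\eta.$$

Assign the thresholds $2t,t,3t,t$ to these four terms. By (1.2) and (2.1),

$$t\,\nu\{\lambda e_h>8\kappa t\}\le J_{7t}(\lambda e_h/\kappa)\le\mathrm{BV}_t(h)+4J_t(\Lambda e_\eta)+2M_t(\eta).$$

Apply Lemma 1 with $\omega=8\kappa t/\lambda$ and $U=\min_\eta\{4J_t(\Lambda e_\eta)+2M_t(\eta)\}$. The condition $U\ge\beta_t$ follows from (2.4). ∎

### 2.3. A single problem in arbitrary dimension

Directional comparisons also apply to any single kernel ERM problem, including those with errors in variables. Let $\mathcal X$ be a point, let $\Theta$ lie in a Hilbert space, and let $G$ satisfy (H) with $f=\theta^\star$. The empirical gradients may be subgradients. Given candidates $\theta_h\in\Theta$ from an independent sample, put

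$$v_{h,\eta}=\frac{\theta_h-\theta_\eta}{|\theta_h-\theta_\eta|},\qquad\|F\|_\circ=\max_{h,\eta}|\langle v_{h,\eta},F(\theta_h)\rangle|.$$

Define $T^\circ_{h,\eta}$ and $\xi^\circ_{h,\eta}$ as in Section 2.1 with this seminorm, and let

$$B^\circ(h)=\max\Big\{\|\mathbb E\widehat G_h-G\|_\circ,\ \max_\eta\|\mathbb E\widehat G_{h,\eta}-\mathbb E\widehat G_\eta\|_\circ\Big\}.$$

Suppose that, with probability at least $1-n^{-l}$, we have $\xi^\circ_{h,\eta}\le M^\circ(\eta)$ for all $h,\eta$. This condition involves only finitely many scalar means. Let $h^\circ$ minimize

$$\mathrm{BV}^\circ(h)=\max_\eta\{T^\circ_{h,\eta}-M^\circ(\eta)\}+M^\circ(h),$$

and let $\widehat h$ minimize $S(h)=\max_\eta\langle v_{h,\eta},\widehat G_{h^\circ}(\theta_h)\rangle$.

**Proposition 1.** *With probability at least $1-n^{-l}$,*

$$\lambda|\theta_{\widehat h}-\theta^\star|\le3\Lambda\min_h|\theta_h-\theta^\star|+6\min_h\{B^\circ(h)+M^\circ(h)\}.$$

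*Proof.* Let $E$ be the last minimum. As in [7], both $\mathrm{BV}^\circ(h)$ and $\|\widehat G_h-G\|_\circ$ are at most $B^\circ(h)+M^\circ(h)$, and $\|\widehat G_{h^\circ}-\widehat G_h\|_\circ\le\mathrm{BV}^\circ(h^\circ)+\mathrm{BV}^\circ(h)$. Thus $\|\widehat G_{h^\circ}-G\|_\circ\le3E$. For every $h$, Lemma 2(i) then gives

$$\lambda|\theta_{\widehat h}-\theta^\star|-2\Lambda|\theta_h-\theta^\star|\le S(\widehat h)+3E\le S(h)+3E\le\Lambda|\theta_h-\theta^\star|+6E.\qquad∎$$

## 3. Application to robust nonparametric regression

We return to local $M$-estimation, with a target $f:\mathcal X\to\mathbb R^m$ bounded by a known constant $B_0$. Let $\Theta$ be the closed ball of radius $D^{2d}B_0$ centered at zero. Let $\rho(y,\cdot)$ be convex and $1$-Lipschitz on $\mathbb R^m$, with subgradient $\psi$, and assume (H).

Here are two examples with $m=1$ and $p$ bounded away from zero.

- **Quantile regression.** Take $\psi(y,\theta)=\mathbf 1\{y\le\theta\}-\tau$, and let $f(x)$ be the conditional $\tau$-quantile. Then (H) holds if the conditional densities are uniformly bounded above, and uniformly bounded below within a fixed distance of $f(x)$.
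- **Huber regression.** Let $Y=f(W)+\zeta$, where $\zeta$ is conditionally symmetric and $\mathbb P(|\zeta|\le\gamma\mid W)\ge\pi_0>0$. Let $\psi(y,\theta)$ be $(\theta-y)/\gamma$ truncated to $[-1,1]$. For $z=\theta-f(x)>0$, symmetry places $\mathbb E[\psi(Y,\theta)\mid W=x]$ between $\pi_0(z\wedge\gamma)/(2\gamma)$ and $z/\gamma$. Hence (H) holds. This includes the regression model of [7].

In both examples the noise law may vary arbitrarily with $x$. Inequality (1.1) gives no uniform rate in this situation, even for $f=0$. Indeed, if the noise scale alternates between two values on stripes much narrower than every bandwidth, then $B(h)$ stays bounded away from zero.

Let $(W_i',Y_i')_{i\le n}$ be an independent second sample. On each cell $R$ of shape $h$, let $f_h$ minimize

$$\sum_{i=1}^n\mathbf 1_R(W_i')\,\rho(Y_i',P(W_i'))$$

over polynomials $P$ of degree less than $D$ in each variable with $P(R)\subset\Theta$. Let $\widehat f$ be the estimator of Theorem 2, with $l\ge1$.

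**Definition 2 (Anisotropic Nikol'skii class).** Let $s\in(0,\infty)^d$, $r\in[1,\infty]^d$ and $L>0$, and let $k_j$ be the smallest integer greater than $s_j$. The class $\mathcal N_r(s,L)$ consists of the functions with $|f|\le B_0$ and

$$\|\Delta^{k_j}_{z,j}f\|_{r_j}\le Lz^{s_j}\qquad\text{for all }z>0,\ j\le d.$$

Here $\Delta^k_{z,j}$ is the $k$th difference with step $z$ in direction $j$, and the norm is taken over the set where it is defined.

Up to a change of $L$, these classes contain the Hölder classes ($r_j=\infty$) and the Nikol'skii classes ($r_j=q$) of [7]. Put

$$a=\sum_j\frac1{s_j},\qquad b=\sum_j\frac1{s_jr_j},\qquad q^\star=\frac{2+a}b\in(1,\infty],\qquad b_\star=\sum_{j:\,r_j=q^\star}\frac1{s_jr_j},$$

and define

$$
\varphi_n=\begin{cases}
n^{-1/(2+a)}&\text{if }q<q^\star,\\[2pt]
(\log n/n)^{1/(2+a)}\,(\log n)^{(1-b_\star/b)/q}&\text{if }q=q^\star<\infty,\\[2pt]
(\log n/n)^{(1-b+a/q)/(2-2b+a)}&\text{if }b<1,\text{ and }q>q^\star\text{ or }q=\infty,\\[2pt]
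(\log n/n)^{1/(bq)}&\text{if }b\ge1\text{ and }q>q^\star.
\end{cases}
$$

**Theorem 3.** *For all $s\in(0,D)^d$, $r\in[1,\infty]^d$, $L>0$ and $q\in[1,\infty]$,*

$$\limsup_{n\to\infty}\ \varphi_n^{-1}\sup\mathbb E\|\widehat f-f\|_q<\infty .$$

*The supremum is over all laws with $p\le\bar p$ and $f\in\mathcal N_r(s,L)$ that satisfy (H) with given $\lambda,\Lambda$. If $q\le2l$, the same holds for $(\mathbb E\|\widehat f-f\|_q^q)^{1/q}$. The estimator depends on none of $s,r,L,q,\lambda,\Lambda$.*

**Theorem 4.** *Let $m=1$ and $Y=f(W)+\zeta$, where $W$ is uniform and independent of $\zeta$. Suppose that the Kullback–Leibler divergence satisfies $\mathrm{KL}(P_{\zeta+z},P_\zeta)\le Cz^2$ for all $z$. Then, for all $s,r,L,q$,*

$$\liminf_{n\to\infty}\ \varphi_n^{-1}\inf_{\widetilde f}\sup_{f\in\mathcal N_r(s,L)}\mathbb E\|\widetilde f-f\|_q>0,$$

*where the infimum is over all estimators based on $2n$ observations.*

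Both theorems apply to Gaussian, Laplace and Cauchy noise. In these models adaptation therefore costs nothing in the rate.

To compare with [7], put $\bar s=1/a$. If all $r_j=q<\infty$, our rate is $n^{-\bar s/(2\bar s+1)}$. For $q<2$ it is faster, by a power of $n$, than the rate $n^{-(q-1)\bar s/(q\bar s+q-1)}$ of [7, Theorem 4], which is thus not minimax in this model. If all $r_j=q=\infty$, we obtain in $\mathbb L_\infty$ the pointwise rate of [7, Theorem 3]. In both cases the restriction $s_j\le1$ disappears.

The powers of $n$ in $\varphi_n$ are those known from the white noise and density models [11, 13, 15, 18]. An extra logarithm at $q=q^\star$ already appears in dimension one [17]. We are not aware of earlier matching bounds for the anisotropic critical case in any of these models.

## 4. Discussion

Three steps account for the improvement over (1.1). Directional gradients compare nonlinear estimators without any uniformity in $\theta$. The functionals $J_t$ let the oracle bandwidth depend on the size of the error. Quantile thresholds then combine the levels without knowledge of the curvature.

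The method has costs. Theorem 2 and Proposition 1 use sample splitting and Assumption (H), and our numerical constants are larger than the $3$ in (1.1). The estimator of Section 3 needs upper bounds on the design density, on $|f|$ and on the smoothness. We do not treat unbounded Nikol'skii classes, and we claim no new rates for noisy clustering.

## Appendix

### A.1. Proof of Lemma 1

For each level $u$, the definition of $\omega_{u,t'}$ gives

$$\nu\{\widehat t>u\}\le\sum_{t'>u}6\beta_u/t'=6\beta_u/u.$$

Since $\beta_u$ is nonincreasing, $\widehat t$ is finite almost everywhere.

Put $\mu=U/t$, and let $u\le t$ be the smallest level with $\beta_u/u\le\mu$. Consider a level $u'<u$. By minimality, $\beta_{u'}\ge\beta_{u/2}>\mu u/2$. Moreover, $\mathrm{BV}_t(h_{u'})\le\beta_{u'}$ and $\mathrm{BV}_t(h_u)\le\beta_u\le\beta_{u'}$. The hypothesis therefore gives

$$\nu\{\operatorname{dist}(F_{h_{u'}},F_{h_u})>2\omega\}\le2\beta_{u'}/t+2\mu\le6\beta_{u'}/u.$$

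Hence $\omega_{u',u}\le2\omega$. It follows that $\operatorname{dist}(F_{\widehat h},F_{h_u})\le2\omega$ on $\{\widehat t\le u\}$, and so

$$\nu\{\operatorname{dist}(F_{\widehat h},F)>3\omega\}\le6\beta_u/u+(\beta_u+U)/t\le8\mu.\qquad∎$$

### A.2. Proofs of Section 2

**Proof of Lemma 2.** (i) The upper bound follows from (H). For the lower bound, put $y=\theta-f(x)$ and $z=\theta-\theta'$. If either vector vanishes, the claim is immediate because $\lambda\le\Lambda$. Otherwise,

$$\left|\frac y{|y|}-\frac z{|z|}\right|\le\frac{2|y-z|}{|y|},$$

so (H) gives $\langle v,G(\theta,x)\rangle\ge\lambda|y|-2\Lambda|y-z|$.

(ii) Let $\Pi^j_{h_j}$ be the orthogonal projection, in the $j$th variable, onto piecewise polynomials of degree less than $D$ on dyadic intervals of length $h_j$. The orthonormal Legendre polynomials on $[0,1]$ are bounded by $\sqrt{2k+1}$, so the kernel of $\Pi^j_{h_j}$ is bounded by $D^2/h_j$. The projection $\Pi_h=\prod_j\Pi^j_{h_j}$ onto $S_h$ thus satisfies

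$$|\Pi_hu|\le D^{2d}A_h|u|.\tag{A.1}$$

The one-dimensional spaces are nested, so $\Pi_h\Pi_\eta=\Pi_\eta\Pi_h=\Pi_{h\vee\eta}$. For $u\in S_h+S_\eta$ we get $(I-\Pi_h)(I-\Pi_\eta)u=0$, that is,

$$u=\Pi_hu+\Pi_\eta u-\Pi_{h\vee\eta}u.$$

Apply (A.1) to each term. ∎

**Proof of Lemma 3.** The function $T_{h,\eta}-\mathbb ET_{h,\eta}$ is the mean of three functions of the form

$$Z(x)=V^{-1}(P_n-P)\big[\mathbf 1_{R_{h'}(x)}(W)\,\phi(W,Y)\big].$$

Here $P_n$ is the empirical measure, $h'\in\{h,\eta,h\vee\eta\}$, $V=V_{h'}$ and $|\phi|\le1$.

Let $\chi$ take a constant value $\pm1$ on each of $k\ge1$ cells and vanish elsewhere, and put $\mu=kV$. There are at most $2^k\binom{1/V}k\le(2e/\mu)^k$ such functions. The integral $\int\chi Z\,d\nu=(P_n-P)[\chi\phi]$ is a mean of centered variables bounded by $2$, with variance at most $\bar p\mu$. By Bernstein's inequality [4], it exceeds $\sqrt{2\bar p\mu y/n}+y/n$ with probability at most $e^{-y}$.

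Take $y=k\log(2e/\mu)+L_n$, so that $y/(n\mu)$ is the number $w$ associated with $h'$. Take a union bound over $\chi$, over $k\le n$, and over $(h,\eta,h')$. With probability at least $1-n^{-l}$, all these integrals are at most $\mu(\sqrt{2\bar pw}+w)$.

The choice $\chi=\operatorname{sign}(Z)\mathbf 1\{|Z|>t\}$ now gives $J_t(|Z|)\le M_t(h')$ for all $t$. Since $J_t$ is convex and $M_t(h\vee\eta)\le M_t(h)$, the function $M$ is a majorant.

Now suppose $V_h\le n^{-\varepsilon}$, and put $z=\log(2e/\mu)\in[1,\log(2en)]$. The product $\mu z$ increases with $\mu$, so $\mu z\ge\varepsilon V_h\log n$. Hence $w\le Cz/(nV_h)$. A value of $\mu$ contributes to $M_t(h)$ only if $z\ge cnV_h(t^2\wedge t)$, and its contribution is at most $C(nV_h)^{-1/2}ze^{-z}$. Both remaining claims follow. ∎

### A.3. Proofs of Section 3

From now on, $n$ is large. The constants $c,C$, and those implicit in $\asymp$, depend only on the fixed parameters of the theorems.

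Put $u_{j,h_j}=|f-\Pi^j_{h_j}f|$. We use Whitney's inequality in its averaged form [8, Chapter 6]: for an interval $I$,

$$\inf_{\deg P<k}\int_I|g-P|^r\le\frac C{|I|}\int_0^{|I|/k}\int_{\{x:\ x,\,x+kz\in I\}}|\Delta_z^kg(x)|^r\,dx\,dz,$$

with the usual modification for $r=\infty$. The operator $\Pi^j_{h_j}$ is bounded on $\mathbb L_{r_j}$ and reproduces polynomials of degree less than $k_j\le D$. Summing over the intervals and integrating in the other variables gives, for every dyadic $h_j$,

$$\|u_{j,h_j}\|_{r_j}\le Ch_j^{s_j}.\tag{A.2}$$

Also, $I-\Pi_h=\sum_j\Pi^1_{h_1}\cdots\Pi^{j-1}_{h_{j-1}}(I-\Pi^j_{h_j})$. Hence there are averaging operators $A^{(j)}_h$ such that

$$|f-\Pi_hf|\le C\sum_jA^{(j)}_hu_{j,h_j}.\tag{A.3}$$

**Lemma 4.** *For $h\in\mathcal H$,*

$$|f_h-f|\le|f-\Pi_hf|+CA_h|f-\Pi_hf|+N_h,$$

*where $N_h\ge0$ is constant on cells and $\mathbb P(N_h(x)>z)\le C\exp(-cnV_hz^2)$ for all $z>0$.*

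*Proof.* Fix a cell $R$ of volume $V$, and let $\|\cdot\|_R$ be the supremum norm on $R$. The polynomial $P_0=\Pi_hf$ is feasible by (A.1). Let $\bar e$ be the mean of $|f-P_0|$ on $R$. For a polynomial $u$, put

$$\Gamma_n(u)=\frac1{nV}\sum_i\mathbf 1_R(W_i')\big\{\rho(Y_i',(P_0+u)(W_i'))-\rho(Y_i',P_0(W_i'))\big\},$$

and $\Gamma=\mathbb E\Gamma_n$. If $P_0+u$ is feasible, Lemma 2(i) with $\theta'=P_0(x)$ gives

$$
\begin{aligned}
\Gamma(u)&=\frac1V\int_R\int_0^1\langle G(P_0(x)+\tau u(x),x),u(x)\rangle\,d\tau\,dx\\
&\ge\frac1V\int_R\Big(\frac\lambda2|u|^2-3\Lambda|f-P_0|\,|u|\Big)\ \ge\ c_1\|u\|_R^2-3\Lambda\bar e\|u\|_R .
\end{aligned}
$$

The last step uses (A.1) and the Cauchy–Schwarz inequality.

We need the following standard bound. Let $\phi_u$ be indexed by the unit ball of a normed space of fixed finite dimension, with $\phi_0=0$ and $|\phi_u-\phi_{u'}|\le\|u-u'\|\mathbf 1_E$. Then, for $y\ge1$, with probability at least $1-e^{-y}$,

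$$\sup_u|(P_n-P)\phi_u|\le C\big(\sqrt{P(E)y/n}+y/n\big).$$

This combines the bracketing maximal inequality [20, Example 19.7 and Corollary 19.35] with Bousquet's inequality [4, Theorem 12.5].

Since $\rho$ is $1$-Lipschitz, for any fixed $\omega>0$ and $1\le y\le nV$ we obtain

$$\sup_{\|u\|_R\le\omega}|\Gamma_n(u)-\Gamma(u)|\le C_1\omega\sqrt{y/(nV)}$$

with probability at least $1-e^{-y}$. Take $\omega=(2/c_1)\big(3\Lambda\bar e+C_1\sqrt{y/(nV)}\big)$. On this event, $\Gamma_n(u)>0=\Gamma_n(0)$ whenever $P_0+u$ is feasible and $\|u\|_R=\omega$. By convexity, $\|f_h-P_0\|_R<\omega$.

Set $N_h=(\|f_h-P_0\|_R-6\Lambda\bar e/c_1)_+$ on $R$. We have shown that $\mathbb P(N_h>C_2\sqrt{y/(nV)})\le e^{-y}$ for $1\le y\le nV$. If we take $C_2\ge\operatorname{diam}\Theta$, this probability is zero for $y>nV$. The tail bound follows. ∎

**Proof of Theorem 3.** Let $U_t$ denote the minimum in Theorem 2. Put $\delta=n^{-1/(2+a)}$ and $\varepsilon=a/(4+2a)$. Lemmas 3 and 4, together with (A.3) and (1.2), give

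$$\frac{\mathbb EU_t}t\le\frac Ct\sum_jJ_{c_2t}(u_{j,h_j})+C\exp(-cnV_ht^2)\tag{A.4}$$

for some $c_2>0$, provided $t\le1$, $nV_ht^2\ge1$ and $V_h\le n^{-\varepsilon}$. All the bandwidths to which we apply (A.4) or Lemma 3 satisfy $V_h\le C\log n/(nt^2)$ with $t\ge\delta$, so the last condition holds. As in the risk computations of [11, 13], we choose $h$ according to $t$.

For $t,\mu\in(0,1]$, define $h(t,\mu)$ by letting $h_j$ be the largest dyadic number not exceeding $(c_0t\mu^{1/r_j})^{1/s_j}$. By (A.2) and (1.3), a small enough $c_0\in(0,1]$ ensures

$$V_h\asymp t^a\mu^b,\qquad\|u_{j,h_j}\|_{r_j}\le c_2t\mu^{1/r_j},\qquad J_{c_2t}(u_{j,h_j})\le c_2t\mu.\tag{A.5}$$

*Step 1: the supremum norm.* Suppose that $b<1$, and write $h(t)=h(t,t^{a/(1-b)})$. Its volume is of order $t^{a/(1-b)}$. For $h=h(t)$ and $h'=h(t/2)\le h$, inequalities (A.1), (A.3), (A.5) and Hölder's inequality yield

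$$\|\Pi_{h'}f-\Pi_hf\|_\infty=\|\Pi_{h'}(f-\Pi_hf)\|_\infty\le C\sum_jV_{h'}^{-1/r_j}\|u_{j,h_j}\|_{r_j}\le Ct.$$

Sum along $t,t/2,t/4,\dots$. The projections converge to $f$ in $\mathbb L_2$, so $\|f-\Pi_{h(t)}f\|_\infty\le Ct$. This is the usual Nikol'skii embedding argument.

Put $t^+=(\log n/n)^{(1-b)/(2-2b+a)}\ge\delta$ and $h=h(t^+)$. Then $nV_h(t^+)^2\asymp\log n$. Lemma 4 and a union bound over cells give $\|f_h-f\|_\infty\le Ct^+$ with probability at least $1-n^{-l}$. On this event, Lemma 3 shows that $U_t=0$ for $t\ge Ct^+$.

Consequently, there is an event $\Omega$ of probability at least $1-2n^{-l}$ on which the conclusion of Theorem 2 holds and

$$\|\widehat f-f\|_\infty\le Ct^+.$$

For $b\ge1$, the same is true with $t^+=1$, because $\Theta$ is bounded.

The complement of $\Omega$ contributes $O(n^{-l})$ to every moment of the error. Since $\varphi_n\ge n^{-1/2}$, this is negligible in both assertions of the theorem. The case $q=\infty$ is proved.

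For $q<\infty$, it remains to bound $\mathcal R=\mathbb E[\|\widehat f-f\|_q^q\mathbf 1_\Omega]$ by $C\varphi_n^q$. Decomposing the error into levels gives, for any $t^-\ge1/n$,

$$\mathcal R\le C(t^-)^q+C\sum_{t\in\mathcal T\cap[t^-,t^+]}t^{q-1}\,\mathbb EU_t.\tag{A.6}$$

We may assume $b>0$. Otherwise replace every $r_j$ by $q$, which enlarges the class and leaves $\varphi_n$ unchanged.

*Step 2: the case $q\ne q^\star$.* Write $y=t/\delta$, and use $h(t,\mu)$ with

$$\mu=(K\log y)^{1/b}y^{-q^\star}.$$

Then $nV_ht^2\asymp K\log y$, with constants independent of $K$. Fix $K$ so that the exponential in (A.4) is at most $y^{-q^\star}$. Next fix $y_0\ge e$ so that $\mu\le1$ and $nV_ht^2\ge1$ for $y\ge y_0$. With $t^-=y_0\delta$, (A.4)–(A.6) give

$$\mathcal R\le C\delta^q\Big(1+\sum_{y_0\le y\le t^+/\delta}y^{q-q^\star}(\log y)^{1/b}\Big),$$

where $y$ runs over a geometric sequence of ratio $2$. If $q<q^\star$, this is $O(\delta^q)$. If $q>q^\star$, it is at most

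$$C(t^+)^{q-q^\star}(\log n/n)^{1/b}=C\varphi_n^q,$$

both for $b<1$ and for $b\ge1$.

*Step 3: the case $q=q^\star$.* Let $\mathcal I=\{j:r_j=q\}$ and $t^-=\varphi_n$, and put

$$\mu_t=\frac{K(\varphi_n/t)^q}{\log n}.$$

For $t\ge t^-$ and large $n$, we have $\mu_t\le1$. For $j\notin\mathcal I$, take $h_j$ as in $h(t,\mu_t)$. For $j\in\mathcal I$, take a dyadic $h_j$, independent of $t$, with

$$h_j^{s_j}\asymp K^{1/q}\varphi_n=t(\mu_t\log n)^{1/q}.$$

Since $qb=2+a$, the definition of $\varphi_n$ gives

$$V_h\asymp t^a\mu_t^b(\log n)^{b_\star}=K^b\,\frac{\log n}{nt^2}.\tag{A.7}$$

For $K$ large, the exponential terms in (A.4) are negligible. There are $O(\log n)$ levels in (A.6), so the directions $j\notin\mathcal I$ contribute at most $C\sum_tt^q\mu_t\le C\varphi_n^q$.

For $j\in\mathcal I$, the function $u_{j,h_j}$ does not depend on $t$. Since $q=q^\star>1$, (1.3) and (A.2) give

$$\sum_tt^{q-1}J_{c_2t}(u_{j,h_j})\le C\|u_{j,h_j}\|_q^q\le C\varphi_n^q.\qquad∎$$

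**Proof of Theorem 4.** Fix a nonzero smooth function $\chi$ with compact support in $(0,1)^d$, and a small constant $c_3>0$.

A *layer* with parameters $(t,\mu,h,Q)$ consists of $\asymp\mu/V_h$ disjoint groups, each made of $Q\ge4$ cells of shape $h$. In each group, independently, one cell is chosen uniformly at random. That cell carries the bump $c_3t\,\chi((x-x_R)/h)$, where $x_R$ is its lower corner. We take $f$ to be a sum of layers occupying disjoint regions, each satisfying

$$nV_ht^2\le C\log Q.\tag{A.8}$$

*Step 1: the Bayes risk.* Fix a group and condition on the choices in all other groups. By (A.8), the divergence of each of the $Q$ sample laws from the law with no bump in this group is at most $Cc_3^2nV_ht^2\le(\log Q)/4$, if $c_3$ is small. By Fano's inequality, every decoder of the chosen cell errs with probability at least

$$1-\frac{(\log Q)/4+\log2}{\log Q}\ge\frac14.$$

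Decode by the bump nearest to $\widetilde f$ in $\mathbb L_q$ of the group. A decoding error forces $\widetilde f-f$ to have norm at least $ctV_h^{1/q}$ on that group. For $q=\infty$, this gives a risk of at least $ct$.

For $q<\infty$, give each group the weight $t^qV_h$. Let $S$ be the weight of the wrongly decoded groups and $\bar S$ the total weight. Then $S^{1/q}\ge S\bar S^{1/q-1}$ and $\mathbb ES\ge\bar S/4$. Hence

$$\mathbb E\|\widetilde f-f\|_q\ge c\Big(\sum_{\text{layers}}t^q\mu\Big)^{1/q}.\tag{A.9}$$

*Step 2: the layers.* We use the notation of the preceding proof. Outside the critical case, one layer suffices.

- If $q<q^\star$, take $t=\delta$, $\mu=1$, $h=h(\delta,1)$ and $Q=4$.
- If $b<1$, and $q>q^\star$ or $q=\infty$, take $t=t^+$, $h=h(t^+)$ and $\mu=V_h$, with a single group of $Q=1/V_h$ cells.
- If $b\ge1$ and $q>q^\star$, take $t=1$, $\mu=(\log n/n)^{1/b}$, $h=h(1,\mu)$ and $Q=\lfloor1/\mu\rfloor$. This is possible because $V_h\le\mu^b\le\mu$.

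If $q=q^\star<\infty$, use one layer for each of the $N\asymp\log n$ levels in $[\delta n^\alpha,\delta n^{2\alpha}]$. Take $\mu_t$ and $h$ as in Step 3 of the preceding proof, with $K=1$. For a sufficiently small fixed $\alpha>0$, the quantities $t$, $\mu_t$, $h_j$ and $V_h/\mu_t$ are all at most a negative power of $n$. Give each layer its own slab of width $1/N$ in the first coordinate. The slab contains $\asymp1/(NV_h)$ cells, which we arrange in groups of size $Q=\lfloor1/(N\mu_t)\rfloor$. Then $\log Q\asymp\log n$, and (A.7) implies (A.8).

In each case (A.8) holds, and Step 1 gives a lower bound of order $\varphi_n$.

*Step 3: membership in the class.* The bumps have disjoint supports, so $|f|\le B_0$ for small $c_3$. A layer $F$ satisfies

$$\|F\|_{r_j}+h_j^{k_j}\|\partial_j^{k_j}F\|_{r_j}\le Cc_3\,t\mu^{1/r_j}.$$

Whenever $t\mu^{1/r_j}\asymp h_j^{s_j}$, it follows that

$$\|\Delta_{z,j}^{k_j}F\|_{r_j}\le Cc_3\,z^{s_j}\min\big\{(h_j/z)^{s_j},(z/h_j)^{k_j-s_j}\big\}.\tag{A.10}$$

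This settles the cases with one layer.

In the critical case, consider first $j\notin\mathcal I$. Up to bounded factors, $h_j$ is proportional to $t^{(1-q/r_j)/s_j}$. It therefore varies geometrically across the layers, and the sum of the bounds (A.10) is at most $Cc_3z^{s_j}$.

For $j\in\mathcal I$, all layers share the same $h_j$ and have disjoint supports. Thus

$$\|f\|_q+h_j^{k_j}\|\partial_j^{k_j}f\|_q\le Cc_3\Big(\sum_tt^q\mu_t\Big)^{1/q}\le Cc_3h_j^{s_j},$$

and (A.10) holds for $f$ itself. For $c_3$ small enough, every realization of $f$ belongs to $\mathcal N_r(s,L)$. ∎
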